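\documentclass{article}
\usepackage{amsmath, amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Todorcevic{Todor\v{c}evi\'{c}}
\def\Erdos{Erd\H{o}s}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\dom}{dom}

\title{Order Types and the Knaster Forcing Axiom at \(\omega_2\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give an elementary proof that, under CH, the forcing axiom fails for some countably compact, well-met, \(\omega_2\)-Knaster poset. The known proofs, due to Inamdar and to \Todorcevic{} and Xiong, rely on walks on ordinals. This one uses only two short facts about order types and a maximality argument.
\end{abstract}

\section{Introduction}
Martin's Axiom has consistent analogues at \(\omega_2\), but they apply to rather restricted classes of posets. A basic example is the following.

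\begin{theorem}[Baumgartner~\cite{baumgartner}]\label{BA}
There is a model of CH \(+\ 2^{\omega_1}>\omega_2\) in which \(FA_{\omega_2}(P)\) holds whenever \(P\) is \(\sigma\)-closed, well-met and \(\omega_1\)-linked.
\end{theorem}

By \(FA_{\omega_2}(P)\) we mean that any \(\omega_2\) dense open subsets of \(P\) are met by a single filter. We call \(P\) \textit{well-met} when any two conditions with a common extension have a greatest one. A set of pairwise compatible conditions is \textit{linked}, and \(P\) is \(\omega_1\)-\textit{linked} when it is a union of \(\omega_1\) linked sets.

Shelah and Stanley~\cite{shelahstanley} showed that well-metness cannot be omitted from Theorem~\ref{BA}. Our subject is the corresponding limitation on the chain condition. Call \(P\) \(\omega_2\)-\textit{Knaster} when each subset of \(P\) of size \(\omega_2\) has a linked subset of size \(\omega_2\), and \textit{countably compact} when countable decreasing chains in \(P\) have greatest lower bounds. Write \(\mathfrak{K}\) for the class of well-met posets with these two properties, and \(FA_{\omega_2}(\mathfrak{K})\) for the assertion that \(FA_{\omega_2}(P)\) holds for all \(P\in\mathfrak{K}\).

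\begin{theorem}[Inamdar, see~\cite{lhr}; \Todorcevic--Xiong~\cite{tx}]\label{main}
CH implies that \(FA_{\omega_2}(\mathfrak{K})\) fails. In particular, this axiom is inconsistent with ZFC \(+\) CH \(+\ 2^{\omega_1}>\omega_2\).
\end{theorem}

\Todorcevic{} and Xiong prove the second statement. They derive \(\Box_{\omega_1}\) from the axiom, invoke a theorem that produces a nonspecial \(\omega_2\)-Aronszajn tree, and then use the axiom again to specialize that tree. Inamdar's earlier argument, presented by Lambie-Hanson and Rinot in~\cite[Section~3.2]{lhr}, is more direct and needs only CH. It starts from a coloring \(c:[\omega_2]^2\rightarrow\omega\) with the following property: for each \(n<\omega\), every family of \(\omega_2\) pairwise disjoint countable sets has a subfamily of size \(\omega_2\) in which \(c>n\) on \(a\times b\) whenever \(a\) lies below \(b\). Such a coloring is supplied by the theory of walks on ordinals (see~\cite[Theorem~6.3.6]{walks} and~\cite[Section~4]{lhr}). It gives rise to countably many posets which cannot all satisfy the forcing axiom.

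We keep Inamdar's plan of using countably many posets, but we do not need the theorem on unbounded colorings. By the Milner--Rado paradox~\cite{milnerrado}, the complete graph on \(\omega_2\) is a countable union of graphs in each of which the sets of smaller neighbors have bounded order type. We show that this bound alone makes the natural poset for coloring such a graph \(\omega_2\)-Knaster. The argument is modeled on the free set theorem of \Erdos{} and Specker~\cite{erdosspecker} for set mappings of bounded order type. Everything we use is proved below.

\section{Two Facts About Order Types}
Throughout, \(\omega_1^n\) is an ordinal power. Both lemmas of this section are classical, and neither requires CH.

\begin{lemma}[Milner--Rado~\cite{milnerrado}]\label{MR}
Any set \(A\) of at most \(\omega_1\) ordinals can be written as \(\bigcup_{n<\omega}A_n\) with \(\otp A_n\leq\omega_1^n\).
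\end{lemma}
\begin{proof}
We use induction on \(\otp A\), the case \(|A|\leq 1\) being trivial. If \(|A|>1\), cut \(A\) into consecutive, possibly empty, intervals \(I_\xi\) \((\xi<\omega_1)\) of smaller order type: split off the maximum of \(A\) if it has one, and otherwise cut along a cofinal sequence of length \(\omega\) or \(\omega_1\). Write \(I_\xi=\bigcup_{n<\omega} I_{\xi,n}\) with \(\otp I_{\xi,n}\leq\omega_1^n\). Let \(A_0=\emptyset\) and \(A_{n+1}=\bigcup_{\xi<\omega_1}I_{\xi,n}\). Then \(\otp A_{n+1}\leq\omega_1^n\cdot\omega_1=\omega_1^{n+1}\).
\end{proof}

\begin{lemma}\label{ideal}
For each \(n<\omega\), the sets of ordinals of order type less than \(\omega_1^n\) are closed under countable unions.
\end{lemma}
\begin{proof}
For \(n=0\) the only such set is empty. Assume the statement for \(n\), and let \(\bigcup_{k<\omega}B_k\) have order type at least \(\omega_1^{n+1}\). This union contains \(\omega_1\) consecutive blocks of type \(\omega_1^n\), and by the inductive hypothesis each block meets some \(B_k\) in a set of type \(\omega_1^n\). One \(k\) serves for uncountably many blocks, and then \(\otp B_k\geq\omega_1^{n+1}\).
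\end{proof}

\section{Coloring Graphs of Bounded Order Type}
For a graph \(G\) on \(\omega_2\) and \(\beta<\omega_2\), let \(G(\beta)\) be the set of neighbors of \(\beta\) that are smaller than \(\beta\). Let \(P_G\) consist of the countable partial functions from \(\omega_2\) to \(\omega_1\) which give different values to adjacent vertices. A condition is stronger than another when it extends it as a function.

\begin{lemma}[CH]\label{knaster}
If \(n<\omega\) and \(\otp G(\beta)\leq\omega_1^n\) for all \(\beta<\omega_2\), then \(P_G\in\mathfrak{K}\).
\end{lemma}
\begin{proof}
The union of two compatible conditions, or of a countable chain of conditions, is a condition and is their greatest lower bound. So only the Knaster property is in question. Suppose that \(X\subseteq P_G\) has size \(\omega_2\) and has no linked subset of size \(\omega_2\).

Let \(\gamma<\omega_2\). By CH, at most \(\omega_1\) conditions \(r\) have \(\dom r\subseteq\gamma\). For each of them choose a maximal linked subset \(L_{\gamma,r}\) of \(\{p\in X: p\upharpoonright\gamma=r\}\). These sets have at most \(\omega_1\) members altogether, so we can fix an ordinal \(\gamma^*\) with \(\gamma<\gamma^*<\omega_2\) which contains the domains of all those members. For a condition \(p\), put
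\[B_p=\dom p\cup\bigcup_{\beta\in\dom p}G(\beta).\]
We claim that
\begin{equation}\label{hit}
\text{if \(p\in X\) and \(\dom p\not\subseteq\gamma^*\), then \(B_p\) meets the interval \([\gamma,\gamma^*)\).}
\end{equation}

We may assume that \(\dom p\) misses this interval. Since \(p\notin L_{\gamma,p\upharpoonright\gamma}\), maximality gives \(q\in L_{\gamma,p\upharpoonright\gamma}\) incompatible with \(p\). We have \(p\upharpoonright\gamma^*=p\upharpoonright\gamma=q\upharpoonright\gamma\) and \(\dom q\subseteq\gamma^*\), so \(p\cup q\) is a function whose restriction to \(\gamma^*\) is \(q\). As it is not a condition, it takes the same value at two adjacent vertices \(\alpha<\beta\). These do not both belong to \(\dom q\), so \(\beta\geq\gamma^*\) and hence \(\beta\in\dom p\). They do not both belong to \(\dom p\), so \(\alpha\in\dom q\setminus\dom p\subseteq[\gamma,\gamma^*)\). Since \(\alpha\in G(\beta)\subseteq B_p\), this proves~\eqref{hit}.

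Now let \(\theta=\omega_1^{n+1}\), and define \(\gamma_i<\omega_2\) for \(i\leq\theta\) by setting \(\gamma_0=0\) and \(\gamma_{i+1}=\gamma_i^*\) and taking suprema at limits. By CH, some \(p\in X\) has \(\dom p\not\subseteq\gamma_\theta\). By~\eqref{hit}, \(B_p\) meets \([\gamma_i,\gamma_{i+1})\) for every \(i<\theta\), so \(\otp B_p\geq\theta\). But \(B_p\) is a countable union of sets of order type less than \(\theta\), contrary to Lemma~\ref{ideal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Assume CH and \(FA_{\omega_2}(\mathfrak{K})\). Using Lemma~\ref{MR}, write each \(\beta<\omega_2\) as \(\bigcup_{n<\omega}G_n(\beta)\) with \(\otp G_n(\beta)\leq\omega_1^n\). This defines graphs \(G_n\) on \(\omega_2\), and \(P_{G_n}\in\mathfrak{K}\) by Lemma~\ref{knaster}.

For each \(\alpha<\omega_2\), the set \(\{p\in P_{G_n}:\alpha\in\dom p\}\) is dense open, because every condition leaves some value unused. The union of a filter meeting these \(\omega_2\) sets is a function \(f_n:\omega_2\rightarrow\omega_1\) such that \(f_n(\alpha)\neq f_n(\beta)\) whenever \(\alpha\in G_n(\beta)\). Given any \(\alpha<\beta<\omega_2\), we have \(\alpha\in G_n(\beta)\) for some \(n\). Hence the \(\omega_2\) sequences
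\[\langle f_n(\alpha):n<\omega\rangle\qquad(\alpha<\omega_2)\]
are pairwise distinct. This is impossible, since CH gives \(\aleph_1^{\aleph_0}=\aleph_1\).
\end{proof}

\section{Conclusion}
The proof also recovers the stronger form of the theorem given in~\cite{lhr}. Under CH each \(P_{G_n}\) has size \(\omega_2\), and its linked subsets are centered, so the axiom already fails for a poset of size \(\omega_2\) with precaliber \(\omega_2\). Moreover, one can replace \(\omega_1\) by any uncountable \(\lambda=\lambda^{<\lambda}\) and \(\omega_2\) by \(\lambda^+\), allowing conditions, and unions in Lemma~\ref{ideal}, of size less than \(\lambda\). Only the equality \(\lambda^{\aleph_0}=\lambda\) in the last step requires \(\lambda\) to be uncountable, which explains why there is no conflict with Martin's Axiom.

The graphs \(G_n\) are related to the objects in the earlier proofs. Unwinding the recursion in Lemma~\ref{MR} amounts to descending from \(\beta\) to \(\alpha\) in finitely many steps, much as in the definition of \Todorcevic's function \(\rho_2\). The simplification is that this descent never has to be analyzed, because Lemma~\ref{knaster} uses nothing about a graph except a bound on order types. A single maximality argument then does the work of the concatenation of walks, the pressing down lemma and the \(\Delta\)-system lemma.

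\begin{thebibliography}{9}

\bibitem{baumgartner}
J.~E. Baumgartner, \textit{Iterated forcing}, in Surveys in Set Theory, London Math. Soc. Lecture Note Ser. 87, Cambridge University Press, 1983, pp.~1--59.

\bibitem{erdosspecker}
P.~\Erdos{} and E.~Specker, \textit{On a theorem in the theory of relations and a solution of a problem of Knaster}, Colloq. Math., 8 (1961), pp.~19--21.

\bibitem{lhr}
C.~Lambie-Hanson and A.~Rinot, \textit{Knaster and friends I: Closed colorings and precalibers}, Algebra Universalis, 79 (2018). arXiv:1809.08480.

\bibitem{milnerrado}
E.~C. Milner and R.~Rado, \textit{The pigeon-hole principle for ordinal numbers}, Proc. London Math. Soc. (3), 15 (1965), pp.~750--768.

\bibitem{shelahstanley}
S.~Shelah and L.~Stanley, \textit{Generalized Martin's axiom and Souslin's hypothesis for higher cardinals}, Israel J. Math., 43 (1982), pp.~225--236.

\bibitem{walks}
S.~\Todorcevic, \textit{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

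\bibitem{tx}
S.~\Todorcevic{} and S.~Xiong, \textit{An inconsistent forcing axiom at \(\omega_2\)}, arXiv preprint, August 2020.

\end{thebibliography}
\end{document}
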